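\documentclass[11pt, a4paper, twoside]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\nv}{\mathrm{v}}
\newcommand{\mw}{\mathrm{W}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\lin}{lin}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title[The free plane problem]{The optimal order in the free plane problem for lattice sphere packings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 1961, Heppes showed that every lattice packing of balls in $\R^3$ is avoided by some line. This led to the problem of finding the largest number $f_n$ such that every lattice packing of balls in $\R^n$ admits an $f_n$-dimensional affine plane that meets no ball in its interior. We prove that
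\[
f_n\leq \frac{7n}{\log_2(n)}
\]
for large $n$. Together with a lower bound of Henk this shows that $f_n$ has order $n/\log(n)$, whereas the earlier upper bounds were linear in $n$. The result comes from two-sided estimates for the covering minima of an arbitrary convex body. These also disprove the covering product conjecture of Gonz\'alez Merino and Schymura by a superexponential factor.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

We write $\K^n$ for the family of compact convex subsets of $\R^n$ with non-empty interior, and $B^n$ for the Euclidean unit ball. A lattice $\Lambda\subset\R^n$ of full rank is a packing lattice of $B^n$ if the balls $z+B^n$, $z\in\Lambda$, have disjoint interiors. An affine plane is called \emph{free} if it avoids all of these interiors.

By a classical theorem of Heppes \cite{Heppes}, every lattice packing of balls in $\R^3$ has a free line. The free plane problem asks for the largest integer $f_n$ such that every lattice packing of balls in $\R^n$ has a free plane of dimension $f_n$; see Zong's survey \cite{Zong}. After results on planes of small fixed dimension \cite{RyshkovHorvath, Hausel, HZZ}, Henk \cite{Henk} proved that
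\begin{equation}
\label{eq:henk}
f_n\geq \frac{n}{\log_2(n)}
\end{equation}
for all large $n$. In the other direction, Henk, Ziegler and Zong \cite{HZZ} found packings whose free planes all have large codimension. The upper bounds obtained in this way (see also \cite{Henk}) are of linear order, and to the best of our knowledge it has been open whether $f_n=o(n)$.

The problem is best expressed through the covering minima of Kannan and Lov\'asz \cite{KL}. For $K\in\K^n$ and $1\leq k\leq n$ they are defined by
\[
\mu_k(K,\Lambda)=\inf\{\mu>0\colon \mu K+\Lambda\text{ meets every $(n-k)$-dimensional affine plane}\}.
\]
Thus $\mu_n$ is the covering radius and $1/\mu_1$ is the lattice width. The packing $B^n+\Lambda$ has a free plane of dimension $m$ if $\mu_{n-m}(B^n,\Lambda)>1$, and it has none if $\mu_{n-m}(B^n,\Lambda)<1$.

Two further problems ask how small the covering minima can be in relation to the volume. G.~Fejes T\'oth \cite{FejesToth} asked for the least density of a lattice arrangement of balls that meets all planes of a given dimension. For general bodies this amounts to minimizing $\mu_k(K,\Lambda)^n\vol(K)/\det\Lambda$ over all lattices. The $n$th root of the minimum has order $1/n$ for $k=1$ (cf.\ \cite{Makai}) and order $1$ for $k=n$. For the remaining $k$, lower bounds are given in \cite{MakaiMartini, GMS}. Secondly, Betke, Henk and Wills \cite{BHW} asked for a covering analogue of Minkowski's second theorem. Gonz\'alez Merino and Schymura \cite{GMS} conjectured that
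\begin{equation}
\label{eq:product}
\mu_1(K,\Lambda)\cdots\mu_n(K,\Lambda)\,\frac{\vol(K)}{\det\Lambda}\geq\frac{n+1}{2^n},
\end{equation}
and they proved this with $1/n!$ on the right. The planar case of \eqref{eq:product} is a theorem of Schnell \cite{Schnell}. For recent work around this \emph{covering product conjecture} we refer to \cite{CSS, Krivokuca}.

The common obstacle in these problems is the lack of good upper bounds on $\mu_k$. Flatness and transference theorems bound $\mu_k/\mu_1$ by a factor that is at least $k$. For $k$ close to $n$ such a bound hardly distinguishes $\mu_k$ from $\mu_n$, and $\mu_n$ always exceeds the packing radius.

Our way around this bears some resemblance to the work of Freyer and Henk \cite{FH} on Koldobsky's discrete slicing problem. They sort lattice slices by their covering radius. If it is small, the slice is governed by its volume. If it is large, the flatness theorem supplies a lattice structure of lower dimension. We apply a similar alternative to all lattice projections of $K$ at once, using the subspace flatness theorem \cite{RR, LRR}: either a projection has a small covering radius, or it has a further projection whose volume is small relative to the lattice. The second case is a statement about volumes only, and we show that a suitable lattice excludes it.

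To state the result, let
\begin{equation}
\label{eq:phi}
\varphi(t)=\begin{cases}\frac{1-t}{t}\log\frac{1}{1-t}, & 0<t\leq \frac12,\\[2pt] \log\frac1t, & \frac12\leq t\leq 1.\end{cases}
\end{equation}
Logarithms without a base are natural, and the constants in $O(\cdot)$ and $\Omega(\cdot)$ are absolute.

\begin{theorem}
\label{thm:main}
Let $n\geq 2$ and let $K\in\K^n$ with $\vol(K)=1$.
\begin{enumerate}
\item[i)] There is a lattice $\Lambda$ with $\det\Lambda=1$ such that, for all $k\in\{1,\dots,n\}$,
\[
\mu_k(K,\Lambda)\leq O\big(\log(k+1)^{3/2}\big)\,\sqrt{k/n}\;n^{-(1-k/n)/2}.
\]
\item[ii)] For every lattice $\Lambda$ with $\det\Lambda=1$ and all $k\in\{1,\dots,n\}$,
\[
\mu_k(K,\Lambda)\geq \Omega\big(\log(n)^{-3/2}\big)\,\sqrt{k/n}\;n^{-\varphi(k/n)/2}.
\]
\end{enumerate}
If $K$ is a ball, both logarithmic factors can be omitted.
\end{theorem}

The function $\varphi$ is decreasing and satisfies
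\begin{equation}
\label{eq:phigap}
0\leq\varphi(t)-(1-t)\leq\min\{t,\,(1-t)^2,\,1/5\}.
\end{equation}
So for $k\leq n/\log(n)$ and for $k\geq n-n/\sqrt{\log(n)}$, the theorem determines the $n$th root of the density in Fejes T\'oth's problem up to logarithmic factors, and for balls up to a constant. The second range contains the dimensions that matter for free planes. Keeping track of the constants, we find that \eqref{eq:henk} has the correct order.

\begin{corollary}
\label{cor:free}
For all sufficiently large $n$,
\[
\frac{n}{\log_2(n)}\leq f_n\leq\frac{7n}{\log_2(n)}.
\]
\end{corollary}

Multiplying the bounds of Theorem \ref{thm:main} shows that in high dimensions every convex body violates \eqref{eq:product} for some lattice. It also improves the lower bound $1/n!$ from \cite{GMS}.

\begin{corollary}
\label{cor:product}
Let $\beta=\frac12\sum_{m\geq1}2^{-m}m^{-2}=0.2911\ldots$ Uniformly for $K\in\K^n$,
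\[
n^{-(\beta+o(1))n}\leq\inf_\Lambda\ \mu_1(K,\Lambda)\cdots\mu_n(K,\Lambda)\,\frac{\vol(K)}{\det\Lambda}\leq n^{-(1/4-o(1))n}.
\]
Moreover, \eqref{eq:product} fails for $K=B^n$ and some lattice whenever $n\geq 40\,000$.
\end{corollary}

We determine neither the asymptotic constant in Corollary \ref{cor:free} nor the exact exponent in Corollary \ref{cor:product}. We expect the exponent to be $1/4$, and we return to this at the end of Section \ref{sec:minima}.

\section{Preliminaries}
\label{sec:pre}

In this section we collect the results on volumes and lattices that enter the proofs. General references are \cite{AGM, GL}. The orthogonal projection of a set $S$ onto a linear subspace $E$ is written $S|E$, and $\vol_d$ denotes $d$-dimensional volume.

Let $\kappa_d=\vol_d(B^d)$. Since $\cos(s)\leq \ee^{-s^2/2}$ for $|s|\leq\pi/2$, we have
\begin{equation}
\label{eq:wallis}
\frac{\kappa_d}{\kappa_{d-1}}=\int_{-\pi/2}^{\pi/2}\cos(s)^d\,\mathrm ds\leq\sqrt{2\pi/d}.
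\end{equation}
This and the cube inscribed in $B^d$ give
\begin{equation}
\label{eq:kappa}
\big(2/\sqrt d\big)^d\leq\kappa_d\leq(2\pi)^{d/2}/\sqrt{d!},
\end{equation}
and Stirling's formula gives $\kappa_d^{1/d}=(1+o(1))\sqrt{2\pi\ee/d}$.

Let $h_K$ be the support function of $K\in\K^d$, and let $\mw(K)=\Ex\,h_K(g)$ for a standard Gaussian vector $g\in\R^d$. By Jensen's inequality, $\mw(K|E)\leq\mw(K)$ for every subspace $E$. Urysohn's inequality yields
\begin{equation}
\label{eq:urysohn}
\vol_d(K)^{1/d}\leq O(1/d)\,\mw(K).
\end{equation}
Conversely, by results of Figiel, Tomczak-Jaegermann, Lewis and Pisier (see \cite[Section 6.5]{AGM}), every $K\in\K^n$, $n\geq2$, can be brought by a volume-preserving linear map into a position where
\begin{equation}
\label{eq:reverse}
\mw(K)\leq O(n\log(n))\,\vol(K)^{1/n}.
\end{equation}

We also need Lutwak's conjecture on affine quermassintegrals, which was proved by E.~Milman and Yehudayoff \cite{MY}. If $K\in\K^n$ has volume $\kappa_n$ and $1\leq j\leq n-1$, then
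\begin{equation}
\label{eq:lutwak}
\int\vol_j(K|E)^{-n}\,\mathrm dE\leq\kappa_j^{-n},
\end{equation}
where $\mathrm dE$ is the rotation-invariant probability measure on the $j$-dimensional linear subspaces. For $K=B^n$ this is a trivial equality.

Let $\Lambda^\star$ be the polar lattice of $\Lambda$. A \emph{lattice subspace} of $\Lambda^\star$ is a non-zero linear subspace $E$ spanned by vectors of $\Lambda^\star$. In this case $\Lambda|E$ is a lattice in $E$ whose polar lattice is $\Lambda^\star\cap E$. If $\dim E=j$, we measure the size of $K|E$ by
\begin{equation}
\label{eq:v}
\nv(E)=\left(\frac{\vol_j(K|E)}{\det(\Lambda|E)}\right)^{1/j}=\big(\vol_j(K|E)\det(\Lambda^\star\cap E)\big)^{1/j},
\end{equation}
and we put
\[
\nv_k(K,\Lambda)=\inf\{\nv(E)\colon E\text{ a lattice subspace of }\Lambda^\star,\ \dim E\leq k\}.
\]
The number $\nv(E)$ depends only on the images of $K$ and $\Lambda$ in $\R^n/E^\perp$. Hence $\nv_k(K,\Lambda)$ does not change if the same linear isomorphism is applied to $K$ and $\Lambda$.

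Let $\Gamma$ be a random lattice of determinant $1$, distributed according to the invariant probability measure on $\mathrm{SL}_n(\R)/\mathrm{SL}_n(\Z)$, and let $1\leq j\leq n-1$. By Thunder's mean value formula \cite{Thunder} (see also \cite{Kim}), the expected number of $j$-dimensional lattice subspaces $E$ of $\Gamma$ with $\det(\Gamma\cap E)\leq t$ is $a(n,j)\,t^n$, where
\begin{equation}
\label{eq:thunder}
a(n,j)=\frac1n\binom nj\prod_{i=1}^j\frac{\kappa_{n-i+1}\,\zeta(i)}{\kappa_i\,\zeta(n-i+1)}
\end{equation}
with the convention $\zeta(1)=1$. The law of $\Gamma$ is rotation invariant. Averaging over rotations therefore gives, for every positive continuous function $T$ on the Grassmannian,
\begin{equation}
\label{eq:mean}
\Ex\,\big|\{E\colon \dim E=j,\ \det(\Gamma\cap E)\leq T(E)\}\big|=a(n,j)\int T(E)^n\,\mathrm dE,
\end{equation}
where $E$ on the left runs over the lattice subspaces of $\Gamma$.

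Finally, we turn to the covering radius $\mu(K,\Lambda)=\mu_n(K,\Lambda)$. Kannan and Lov\'asz \cite{KL} showed that
\begin{equation}
\label{eq:KL}
\mu_k(K,\Lambda)=\sup\{\mu(K|E,\Lambda|E)\colon E\text{ a lattice subspace of }\Lambda^\star,\ \dim E\leq k\}.
\end{equation}
Since a covering has density at least $1$, we have
\begin{equation}
\label{eq:density}
\mu(K|E,\Lambda|E)\geq 1/\nv(E).
\end{equation}
The subspace flatness theorem is a converse: there is an absolute constant $c_0$ such that
\begin{equation}
\label{eq:flat}
\mu(K,\Lambda)\leq c_0\log(d+1)^{3/2}/\nv_d(K,\Lambda)
\end{equation}
for all $K\in\K^d$ and all lattices $\Lambda\subset\R^d$ of full rank. It is due to Reis and Rothvoss \cite{RR} with exponent $3$, and to Letwin, Reis and Rothvoss \cite[Corollary 1.3]{LRR} in the form above. For the ball, \cite[Theorem 1.2]{LRR} gives more. If every sublattice of $\Lambda^\star$, of any rank, has determinant at least $1$, then
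\begin{equation}
\label{eq:flatball}
\mu(B^d,\Lambda)\leq\sqrt{2\ee d/\pi}.
\end{equation}
With an unspecified constant, this also follows from the work of Regev and Stephens-Davidowitz \cite{RSD} and the solution of the slicing problem \cite{KlartagLehec}.

\section{Volumes of lattice projections}
\label{sec:volumes}

In this section we find out how large the lattice projections of a body can all be at the same time. For $1\leq j\leq n$ let
\begin{equation}
\label{eq:t}
t_j=\left(3\binom nj\right)^{-1/n}\left(\frac{n}{2\pi\ee}\right)^{j(n-j)/(2n)}.
\end{equation}

\begin{theorem}
\label{thm:volumes}
Let $n\geq2$ and $K\in\K^n$.
\begin{enumerate}
\item[i)] If $\vol(K)=\kappa_n$, there is a lattice $\Lambda$ with $\det\Lambda=1$ such that
\[
\nv(E)^j\geq\kappa_j\,t_j
\]
for all $j\in\{1,\dots,n\}$ and all $j$-dimensional lattice subspaces $E$ of $\Lambda^\star$.
\item[ii)] If $\vol(K)=\det\Lambda=1$ and $k\in\{1,\dots,n\}$, then
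\[
\nv_k(K,\Lambda)\leq O\big(\log(n)^{3/2}\big)\,\sqrt{n/k}\;n^{\varphi(k/n)/2}.
\]
\end{enumerate}
\end{theorem}

For a ball, part i) says that some lattice has no dense sublattices of any rank. This use of \eqref{eq:thunder} goes back to Thunder \cite{Thunder}; see also \cite{GHKN, SW}.

The proof requires two lemmas.

\begin{lemma}
\label{lemma:constant}
For $1\leq j\leq n-1$ we have $a(n,j)\,t_j^n\leq 1/n$.
\end{lemma}

\begin{proof}
As $\sum_{i\geq2}(\zeta(i)-1)=1$, the zeta values in \eqref{eq:thunder} contribute a factor of at most $\ee<3$. By \eqref{eq:wallis},
\[
\prod_{i=1}^j\frac{\kappa_{n-i+1}}{\kappa_i}=\prod_{i=1}^j\prod_{l=1}^{n-j}\frac{\kappa_{i+l}}{\kappa_{i+l-1}}\leq\prod_{i=1}^j\prod_{l=1}^{n-j}\left(\frac{2\pi}{i+l}\right)^{1/2}.
\]
The weighted inequality of arithmetic and geometric means gives
\[
\frac{i+l}{n}\geq\left(\frac ij\right)^{j/n}\left(\frac{l}{n-j}\right)^{(n-j)/n}.
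\]
Using $m!\geq(m/\ee)^m$ we obtain $\prod_{i,l}(i+l)\geq(n/\ee)^{j(n-j)}$. Hence
\[
a(n,j)\leq\frac3n\binom nj\left(\frac{2\pi\ee}{n}\right)^{j(n-j)/2}=\frac{1}{n\,t_j^n}.\qedhere
\]
\end{proof}

The second lemma is the known bound on Rankin's constants that results from iterated projections along shortest vectors, cf.\ \cite{GHKN}. Such projections also underlie the lower bounds for balls in \cite{Henk, MakaiMartini}. We include the short proof.

\begin{lemma}
\label{lemma:rankin}
Let $\Gamma\subset\R^n$ be a lattice of determinant $1$ and let $k\in\{1,\dots,n\}$. There is a $k$-dimensional lattice subspace $E$ of $\Gamma$ with
\[
\det(\Gamma\cap E)^{1/k}\leq n^{1/(2n)}\,n^{\varphi(k/n)/2}.
\]
\end{lemma}

\begin{proof}
We may assume $k<n$. We construct subspaces $E_0=\{0\}\subset E_1\subset\dots\subset E_{n-1}$ with $D_j=\det(\Gamma\cap E_j)$ and $D_0=1$. The lattice $\Gamma|E_j^\perp$ has rank $n-j$ and determinant $1/D_j$. By Minkowski's first theorem, its shortest non-zero vector has length at most $\sqrt n\,D_j^{-1/(n-j)}$. Let $E_{j+1}$ be spanned by $E_j$ and this vector. Then
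\[
\frac{\log D_{j+1}}{n-j-1}\leq\frac{\log D_j}{n-j}+\frac{\log(n)}{2(n-j-1)},
\]
and summation gives
\begin{equation}
\label{eq:greedy}
\log D_k\leq\frac{(n-k)\log(n)}{2}\sum_{m=n-k}^{n-1}\frac1m\leq\frac{\log(n)}{2}\left((n-k)\log\frac{n}{n-k}+\frac kn\right).
\end{equation}
For $k\leq n/2$ this is the claim. For $k>n/2$ we apply \eqref{eq:greedy} to $\Gamma^\star$, with $n-k$ in place of $k$, and obtain a lattice subspace $F$ of $\Gamma^\star$. Since $\det\Gamma=1$, the subspace $E=F^\perp$ satisfies
\[
\log\det(\Gamma\cap E)=\log\det(\Gamma^\star\cap F)\leq\frac{\log(n)}{2}\left(k\log\frac nk+\frac{n-k}{n}\right).
\]
As $n-k<k$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:volumes}]
For i), let $\Lambda^\star$ be a random lattice of determinant $1$. For $j=n$ the inequality holds because $t_n<1$. For $j<n$ we use \eqref{eq:mean} with $T(E)=\kappa_jt_j/\vol_j(K|E)$. By \eqref{eq:lutwak} and Lemma \ref{lemma:constant}, the expected number of $j$-dimensional lattice subspaces with $\nv(E)^j\leq\kappa_jt_j$ is
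\[
a(n,j)\,t_j^n\,\kappa_j^n\int\vol_j(K|E)^{-n}\,\mathrm dE\leq\frac1n.
\]
The sum of these expectations over $1\leq j\leq n-1$ is less than $1$. So for some lattice there is no such subspace in any dimension.

For ii), we apply a volume-preserving linear map to $K$ and $\Lambda$ and assume that \eqref{eq:reverse} holds. We write $\mw=\mw(K)\leq O(n\log(n))$ and $\Gamma=\Lambda^\star$. By \eqref{eq:urysohn}, every $j$-dimensional lattice subspace $E$ of $\Gamma$ satisfies
\begin{equation}
\label{eq:vdet}
\nv(E)\leq O(\mw/j)\det(\Gamma\cap E)^{1/j}.
\end{equation}
If $k\geq n/\log(n)$ or $n<8$, then $\sqrt{n/k}\leq O(\sqrt{\log(n)})$, and the claim follows from \eqref{eq:vdet} and Lemma \ref{lemma:rankin}.

So let $n\geq8$ and $k<n/\log(n)$. Then $k\leq n/2$, and \eqref{eq:phigap} gives $\sqrt n\leq\sqrt{\ee}\,n^{\varphi(k/n)/2}$. It therefore suffices to prove
\begin{equation}
\label{eq:goal}
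\nv_k(K,\Lambda)\leq O\big(\mw/\sqrt k\big).
\end{equation}
As in \cite[Section 3]{FH}, we first dispose of the case that $K$ is very flat. If $\Gamma$ contains a vector $y\neq0$ with $|y|\leq1/\sqrt k$, then \eqref{eq:goal} follows from \eqref{eq:vdet} with $E=\lin\{y\}$.

From now on we assume that distinct points of $\Gamma$ have distance more than $1/\sqrt k$. We choose vectors of $\Gamma$ by a random version of Blichfeldt's principle. Let $B$ be the ball of radius $R=30\sqrt n$ about the origin, so that $\vol(B)\geq60^n$ by \eqref{eq:kappa}. Put $N(x)=|(x+\Gamma)\cap B|$. Let $X$ be uniform in $B$ and, given $X$, let $X'$ be uniform in $(X+\Gamma)\cap B$. Then $Y=X-X'$ lies in $\Gamma$. If $P$ is a fundamental domain of $\Gamma$ and $S\subseteq B$ is measurable, then
\[
\int_B\frac{|(x+\Gamma)\cap S|}{N(x)}\,\mathrm dx=\int_P|(x+\Gamma)\cap S|\,\mathrm dx=\vol(S),
\qquad
\int_B\frac{\mathrm dx}{N(x)}\leq\vol(P)=1.
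\]
Thus $X'$ is also uniform in $B$, and $\Ex\,N(X)^{-1}\leq60^{-n}$.

Let $F$ be a linear subspace of dimension less than $k$. By the usual packing argument, $(x+(\Gamma\cap F))\cap B$ has at most
\[
(1+2R\sqrt k)^k\leq(61n)^k\leq61^{n/2}\,\ee^n
\]
elements, for every $x$. Therefore
\[
\mathbb P(Y\in F)\leq61^{n/2}\,\ee^n\,\Ex\,N(X)^{-1}\leq2^{-n}.
\]
Let $Y_i=X_i-X_i'$, $1\leq i\leq k$, be independent copies of this construction. It follows that $Y_1,\dots,Y_k$ are linearly dependent with probability at most $k2^{-n}<1/2$.

Define $A\colon\R^n\to\R^k$ by $Ax=(Y_1\cdot x,\dots,Y_k\cdot x)$, and let $g\in\R^k$ be an independent standard Gaussian vector. Then
\[
h_{AK}(g)=h_K\Big(\sum_ig_iY_i\Big)\leq h_K(Z)+h_K(-Z'),
\]
where $Z=\sum_ig_iX_i$ and $Z'=\sum_ig_iX_i'$. The vectors $Z$ and $-Z'$ have the same rotation-invariant law, and $\Ex|Z|^2\leq kR^2$. A standard Gaussian vector in $\R^n$ has expected length at least $\sqrt{2n/\pi}$. Hence
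\[
\Ex\,\mw(AK)\leq2\,\Ex\,h_K(Z)\leq\frac{2R\sqrt k}{\sqrt{2n/\pi}}\,\mw\leq O(\sqrt k)\,\mw.
\]
By Markov's inequality, we can fix linearly independent $Y_1,\dots,Y_k\in\Gamma$ with $\mw(AK)\leq O(\sqrt k)\,\mw$. Let $E$ be their linear hull. The map $A$ has kernel $E^\perp$, and $A\Lambda$ is a sublattice of $\Z^k$ of full rank. So \eqref{eq:urysohn} yields
\[
\nv(E)=\left(\frac{\vol_k(AK)}{\det(A\Lambda)}\right)^{1/k}\leq\vol_k(AK)^{1/k}\leq O\big(\mw/\sqrt k\big),
\]
which proves \eqref{eq:goal}.
\end{proof}

\section{From projections to covering minima}
\label{sec:minima}

We now pass from volumes to covering radii by means of the alternative described in the introduction. The point is that $\mu_k$ is controlled by projections of dimension at most $k$ only. Those of higher dimension may be much smaller without doing any harm.

\begin{proposition}
\label{prop:transfer}
Let $\Lambda\subset\R^n$ be a lattice of full rank and let $k\in\{1,\dots,n\}$.
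\begin{enumerate}
\item[i)] For every $K\in\K^n$,
\[
\frac{1}{\nv_k(K,\Lambda)}\leq\mu_k(K,\Lambda)\leq\frac{c_0\log(k+1)^{3/2}}{\nv_k(K,\Lambda)}.
\]
\item[ii)] Let $\tau>0$. If $\det(\Lambda^\star\cap E)\geq\tau^{\dim E}$ for all lattice subspaces $E$ of $\Lambda^\star$ with $\dim E\leq k$, then
\[
\mu_k(B^n,\Lambda)\leq\frac{\sqrt{2\ee k/\pi}}{\tau}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
The lower bound in i) is immediate from \eqref{eq:KL} and \eqref{eq:density}. By \eqref{eq:KL}, for the upper bounds it is enough to consider a lattice subspace $E$ of $\Lambda^\star$ of dimension $d\leq k$.

Suppose that $\mu(K|E,\Lambda|E)$ exceeds the right-hand side of i). Then \eqref{eq:flat}, applied in $E$, provides a lattice subspace $F$ of $(\Lambda|E)^\star=\Lambda^\star\cap E$ onto which $K|E$ and $\Lambda|E$ project with $\nv(F)<\nv_k(K,\Lambda)$. But these projections are $K|F$ and $\Lambda|F$, and $F$ is a lattice subspace of $\Lambda^\star$ of dimension at most $k$. This contradicts the definition of $\nv_k(K,\Lambda)$.

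For ii), note that the polar lattice of $\tau(\Lambda|E)$ is $\tau^{-1}(\Lambda^\star\cap E)$. Every non-zero sublattice of it has finite index in $\tau^{-1}(\Lambda^\star\cap F)$ for some lattice subspace $F\subseteq E$, and so has determinant at least $1$. By \eqref{eq:flatball} we get $\tau\,\mu(B^n|E,\Lambda|E)\leq\sqrt{2\ee d/\pi}$.
\end{proof}

In order to combine this with Theorem \ref{thm:volumes}, we put $\tau_k=\min_{1\leq j\leq k}t_j^{1/j}$. We have $3\binom nj\leq(3n)^j$, and $n\geq2\pi\ee$ for $n\geq18$. So \eqref{eq:t} gives
\begin{equation}
\label{eq:tau}
\tau_k\geq(3n)^{-1/n}\left(\frac{n}{2\pi\ee}\right)^{(n-k)/(2n)}\qquad\text{for }n\geq18.
\end{equation}
In particular, $\tau_k\geq\Omega(n^{(1-k/n)/2})$ for all $n\geq2$.

Let $\Lambda_n$ denote a lattice as in Theorem \ref{thm:volumes} i) for $K=B^n$. By \eqref{eq:v}, it satisfies
\begin{equation}
\label{eq:sparse}
\det(\Lambda_n^\star\cap E)\geq t_{\dim E}
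\end{equation}
for all lattice subspaces $E$ of $\Lambda_n^\star$. Hence Proposition \ref{prop:transfer} ii) yields
\begin{equation}
\label{eq:ball}
\mu_k(B^n,\Lambda_n)\leq\frac{\sqrt{2\ee k/\pi}}{\tau_k},\qquad1\leq k\leq n.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For i), we apply Theorem \ref{thm:volumes} i) to $K'=\kappa_n^{1/n}K$. In view of \eqref{eq:kappa}, the resulting lattice satisfies $\nv_k(K',\Lambda)\geq2\tau_k/\sqrt k$ for all $k$. Proposition \ref{prop:transfer} i) then gives
\[
\mu_k(K,\Lambda)=\kappa_n^{1/n}\mu_k(K',\Lambda)\leq O\big(\log(k+1)^{3/2}\big)\frac{\sqrt{k/n}}{\tau_k},
\]
which is the claim. For a ball we use \eqref{eq:ball} instead.

Part ii) follows from Theorem \ref{thm:volumes} ii) and Proposition \ref{prop:transfer} i). If $K$ is a ball of volume $1$, then the subspace $E$ given by Lemma \ref{lemma:rankin} for $\Gamma=\Lambda^\star$ has
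\[
\nv(E)=\kappa_n^{-1/n}\kappa_k^{1/k}\det(\Lambda^\star\cap E)^{1/k}\leq O\big(\sqrt{n/k}\big)\,n^{\varphi(k/n)/2},
\]
so that no logarithm occurs.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:free}]
We first check that $\Lambda_n$ is a good packing lattice. If $z$ is a shortest non-zero vector of $\Lambda_n$, then $z^\perp$ is a lattice subspace of $\Lambda_n^\star$ and $\det(\Lambda_n|z^\perp)=1/|z|$. So \eqref{eq:sparse} gives $|z|=\det(\Lambda_n^\star\cap z^\perp)\geq t_{n-1}$. Hence $r^{-1}\Lambda_n$ is a packing lattice of $B^n$, where
\[
r=\frac{t_{n-1}}{2}=\frac{1+o(1)}{2}\sqrt{\frac{n}{2\pi\ee}}.
\]
Let $m=\lfloor7n/\log_2(n)\rfloor$. By \eqref{eq:tau} we have $\tau_{n-m}\geq(1-o(1))\,2^{7/2}$, and \eqref{eq:ball} yields
\[
\mu_{n-m}(B^n,r^{-1}\Lambda_n)\leq\frac{\sqrt{2\ee n/\pi}}{r\,\tau_{n-m}}\leq(1+o(1))\,\frac{4\ee}{2^{7/2}}.
\]
Since $4\ee<11<2^{7/2}$, this is less than $1$ for large $n$. Then every $m$-dimensional affine plane meets the interior of a ball of the packing, and $f_n<m$.

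The lower bound is Henk's theorem \eqref{eq:henk}. For completeness we note how it follows from Lemma \ref{lemma:rankin}. Let $\Lambda$ be any packing lattice of $B^n$. For large $n$, the Kabatiansky--Levenshtein bound \cite{KabLev} gives $\kappa_n/\det\Lambda\leq2^{-0.59n}$. For $k=n-\lceil n/\log_2(n)\rceil$ we have $n^{\varphi(k/n)/2}=(1+o(1))\sqrt2$ and $\kappa_k^{1/k}=(1+o(1))\kappa_n^{1/n}$. Lemma \ref{lemma:rankin}, applied to a dilate of $\Lambda^\star$, thus gives
\[
\nv_k(B^n,\Lambda)\leq(1+o(1))\sqrt2\left(\frac{\kappa_n}{\det\Lambda}\right)^{1/n}<1.
\]
So $\mu_k(B^n,\Lambda)>1$, and there is a free plane of dimension $n-k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:product}]
By homogeneity we may assume $\vol(K)=\det\Lambda=1$. The upper bound follows from Theorem \ref{thm:main} i), because $\sum_{k=1}^n(1-k/n)/2=(n-1)/4$.

For the lower bound we use Theorem \ref{thm:main} ii) together with $\prod_{k=1}^nk/n\geq\ee^{-n}$. Since $\varphi$ is decreasing,
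\[
\frac1n\sum_{k=1}^n\varphi(k/n)\leq\int_0^1\varphi(t)\,\mathrm dt=\int_0^{1/2}\frac1t\log\frac1{1-t}\,\mathrm dt=2\beta.
\]
Here we used that $\int_0^{1/2}\log\frac1{1-t}\,\mathrm dt=\int_{1/2}^1\log\frac1t\,\mathrm dt$.

Finally, \eqref{eq:ball}, \eqref{eq:tau} and \eqref{eq:kappa} show that for $n\geq18$,
\[
\mu_1(B^n,\Lambda_n)\cdots\mu_n(B^n,\Lambda_n)\,\kappa_n\leq\frac{n}{2^n}\cdot3\,(4\sqrt{\ee})^n\left(\frac{2\pi\ee}{n}\right)^{(n-1)/4}.
\]
For $n\geq40\,000$ we have $(n/(2\pi\ee))^{1/4}>6.9$, while $4\sqrt{\ee}<6.6$. As $3\cdot6.6^n<6.9^{\,n-1}$ in this range, the right-hand side is less than $n/2^n$, and \eqref{eq:product} fails.
\end{proof}

The difference between the exponents $1-t$ and $\varphi(t)$ in Theorem \ref{thm:main} is the known gap between the lower and the upper bounds on Rankin's constants, cf.\ \cite{GHKN}. If Lemma \ref{lemma:rankin} held with $1-t$ in place of $\varphi(t)$, up to a constant factor, then the proofs above would give the exponent $1/4$ on both sides of Corollary \ref{cor:product}. By \eqref{eq:sparse}, no smaller exponent is possible in that lemma. For free planes the gap plays no role: there $1-t$ has order $1/\log(n)$, and $n^{\varphi(t)-(1-t)}$ tends to $1$ by \eqref{eq:phigap}.

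\end{document}
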